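\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{as}{Assumption}

\def\ep{\varepsilon}
\def\la{\lambda}
\def\Rb{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Sc{\mathcal{S}}
\def\Wc{\mathcal{W}}
\def\Yc{\mathcal{Y}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}

\title{The Cost of Estimating a Transformation for Prediction on the Original Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study how much accuracy is lost in predictions from a transformed linear model when the transformation has to be estimated.
Calculations of Carroll and Ruppert (1981) in special cases suggest that a transformation parameter costs about as much as one regression coefficient.
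It is shown that, in terms of the average asymptotic variance of the fitted medians, each parameter costs less than $\pi/2$ coefficients for every regular family of transformations, every design and every error variance.
The constant $\pi/2$ cannot be reduced in general, but it can be replaced by $1$ for normal covariates.
We also bound the cost independently of the number of parameters, and obtain its exact supremum over all families for normal covariates.
Finally, the formulas are illustrated numerically.
\end{abstract}

\section{Introduction}\label{sec:int}

Transforming the response before fitting a normal linear model is one of the most common steps in regression analysis.
The best known choice is the family of Box and Cox (1964),
$$
h^{BC}(y,\la)=\begin{cases}(y^\la-1)/\la, & \la\neq0,\\ \log y, & \la=0,\end{cases}
$$
where $\la$ is estimated from the data.
For other families, see Yeo and Johnson (2000), Yang (2006) and Jones and Pewsey (2009).
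Also, see Hothorn, M\"ost and B\"uhlmann (2018) for families with many parameters, and Rojas-Perilla {\it et al.} (2020) for applications to poverty mapping.

This paper is concerned with the price of not knowing $\la$.
Bickel and Doksum (1981) showed that estimation of $\la$ can inflate the variances of the regression coefficients enormously.
Box and Cox (1982) and Hinkley and Runger (1984) objected that coefficients on an unknown scale have no clear meaning.
The conditional median of $y$ is free from this objection, and Carroll and Ruppert (1981) found a modest inflation for it.
The relative increase in variance is $1/6$ in the one-sample lognormal problem.
In regression with $p$ coefficients and a small error variance, it is about $1/p$ on average over the design, as if one coefficient had been added.
Taylor (1986) reached similar conclusions for the mean.
These findings concern particular transformations or rest on small-variance approximations and simulation.
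To our knowledge, it has remained open whether the cost is always small and how large it can be.

The closest general result is that of Carroll and Ruppert (1984) for the model in which both sides of the regression equation are transformed.
They bounded the inflation factor by $\pi/2$ through a comparison with least absolute deviations.
In the present model with $q$ transformation parameters, the same comparison leads to the factor $(\pi/2)(1+q/p)$, which does not approach one for large $p$.
We prove that the sharp bound on the average inflation factor is
$$
1+\frac{\pi}{2}\cdot\frac{q}{p}\qquad(p\geq2).
$$

In Section \ref{sec:model}, we describe the model and the conditions on the transformation.
In Section \ref{sec:est}, we express the asymptotic variances through a Gaussian Sobolev norm.
The differential structure of the information for a transformation is known in semiparametric theory; see Bickel {\it et al.} (1993) and Klaassen and Wellner (1997).

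In Section \ref{sec:cost}, we establish the sharp bound for every quantile.
It shows that the rule of one coefficient per parameter is not an upper bound in general.
We then prove that the rule does hold for normal covariates, and that the cost stays bounded as $q$ grows if the linear predictor is bounded or the covariates are normal.
Numerical values are presented in Section \ref{sec:num}, and the proofs are collected in the Appendix.
Throughout, the model is correctly specified, and $p$ and $q$ are fixed as the sample size increases.

\section{Linear Models with an Unknown Transformation}\label{sec:model}

Let $\Yc$ be an open interval and let $\Lambda$ be an open subset of $\Rb^q$, $q\geq1$.
We observe $n$ independent copies of $(x,y)\in\Rb^p\times\Yc$ satisfying
\begin{equation}\label{model}
h(y,\la)=x'\beta+\sigma\ep,
\end{equation}
where $\ep\sim N(0,1)$ is independent of $x$, and $\beta\in\Rb^p$, $\sigma>0$ and $\la\in\Lambda$ are unknown.
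The first component of $x$ is $1$, and $E[xx']$ is finite and nonsingular.
We call the distribution of $x$ the design, and write $\mu=x'\beta/\sigma$.
Subscripts on $h$ denote partial derivatives, and $\phi$ and $\Phi$ are the standard normal density and distribution function.

\begin{as}\label{as:1}{\rm
The family $h$ has the following properties.
\begin{itemize}
\item[(A.1)] $h_y>0$ on $\Yc\times\Lambda$, and $h(\cdot,\la)$ maps $\Yc$ onto $\Rb$ at the true $\la$.
\item[(A.2)] $h$ is three times continuously differentiable on $\Yc\times\Lambda$.
\item[(A.3)] The supremum of
$$
h^2+|h_\la|^2+|h_{\la\la}|^2+|(\log h_y)_\la|^2+|(\log h_y)_{\la\la}|
$$
over some neighborhood of the true $\la$ has finite expectation.
\item[(A.4)] At the true $\la$, there is no $c\neq0$ for which $c'h_\la(\cdot,\la)$ is an affine function of $h(\cdot,\la)$.
\end{itemize}}
\end{as}

The range condition in (A.1) is necessary for (\ref{model}) to hold exactly, and it gives the normal score mean zero.
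Sugasawa and Kubokawa (2015) used it, together with conditions of the type (A.2) and (A.3), for consistent estimation of a transformation in an area-level model.
Condition (A.4) excludes parameters that merely duplicate location and scale.

\begin{prp}\label{prp:1}
Let $\Yc=(0,\infty)$. If $E[e^{c|\mu|}]<\infty$ for all $c>0$, then Assumption \ref{as:1} holds for
\begin{itemize}
\item[{\rm(i)}] the Box-Cox family with true value $\la=0$;
\item[{\rm(ii)}] the dual power family $(y^\la-y^{-\la})/(2\la)$ of Yang (2006) with true value $\la>0$.
\end{itemize}
For every design, it holds for
\begin{itemize}
\item[{\rm(iii)}] the family $\log y+\sigma_0\sum_{j=1}^q\la_ja_j(\sigma_0^{-1}\log y)$ near the true value $\la=0$, where $\sigma_0$ is the true value of $\sigma$ and $a_1,\ldots,a_q$ are linearly independent smooth functions with compact support.
\end{itemize}
\end{prp}

For the Box-Cox family with $\la\neq0$, model (\ref{model}) cannot hold exactly.
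Its truncated version is treated in Section \ref{sec:other}.

\section{Asymptotic Variances of the Estimators}\label{sec:est}

In this section, we first identify the Fisher information, and then represent the increase in the variance of an estimated quantile.

\subsection{Estimation of the parameters}

Let $\Wc$ be the Hilbert space of locally absolutely continuous functions $b$ on $\Rb$ with
$$
|b|_\Wc^2=E[b(\ep)^2+\dot b(\ep)^2]<\infty,
$$
where a dot denotes the derivative. Define
$$
\kappa(z)=\frac{\Phi(z)\{1-\Phi(z)\}}{\phi(z)^2},\qquad\text{so that}\quad\kappa(0)=\frac\pi2 .
$$
The first part of the next lemma is a standard Gaussian isometry.
The second is a form of the classical information bound for a quantile (van der Vaart, 1998, Chapter 25).

\begin{lem}\label{lem:1}
Let $b\in\Wc$.
\begin{itemize}
\item[{\rm(i)}] $\dot b(\ep)-\ep b(\ep)$ has mean zero and variance $|b|_\Wc^2$.
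\item[{\rm(ii)}] For each $z$, $b(z)^2\leq\kappa(z)|b|_\Wc^2$. Equality holds for some nonzero $b\in\Wc$, but for no nonzero continuously differentiable $b$.
\end{itemize}
\end{lem}

Let $\Hc$ be the Hilbert space of functions $f(x,\ep)$ with
$$
\|f\|^2=E\bigl[\,|f(x,\cdot)|_\Wc^2\bigr]<\infty .
$$
At the true parameter, put
$$
a_j(t)=\sigma^{-1}h_{\la_j}\bigl(h^{-1}(\sigma t,\la),\la\bigr),\qquad j=1,\ldots,q.
$$
This agrees with the notation in Proposition \ref{prp:1}(iii).
We identify a function $a(t)$ with the element $a(\mu+\ep)$ of $\Hc$.
Let $\Ac$ be the span of $a_1,\ldots,a_q$, and let $\Lc$ be the span of $\ep$ and the components of $x$.
By (A.3) and (A.4), $\Ac\subset\Hc$ and $\Lc+\Ac$ has dimension $p+1+q$.
A basis is given by the components of
$$
g(x,\ep)=\bigl(-x'/\sigma,\ -\ep/\sigma,\ a_1(\mu+\ep),\ldots,a_q(\mu+\ep)\bigr)'.
$$

Up to a constant, the log-likelihood of one observation for $\theta=(\beta',\sigma,\la')'$ is
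$$
\ell(\theta)=-\frac{\{h(y,\la)-x'\beta\}^2}{2\sigma^2}-\log\sigma+\log h_y(y,\la).
$$

\begin{lem}\label{lem:2}
Under Assumption \ref{as:1}, the likelihood equation has a consistent root.
Every consistent root $\hat\theta$ satisfies $\sqrt n(\hat\theta-\theta)\to N(0,I^{-1})$ in distribution, where $I=E[gg'+\dot g\dot g']$ is the Gram matrix of $g$ in $\Hc$.
When $\la$ is known, the same holds for $(\beta',\sigma)'$ with the first $p+1$ components of $g$.
\end{lem}

\subsection{Estimation of conditional quantiles}

Fix $\tau\in(0,1)$ and put $z=\Phi^{-1}(\tau)$.
The conditional $\tau$-quantile of $y$ is
$$
Q(x)=h^{-1}(x'\beta+\sigma z,\la).
$$
Let $V(x)$ be the variance of the limiting distribution of $\sqrt n\{\widehat Q(x)-Q(x)\}$ for the plug-in estimator based on $\hat\theta$, and let $V_0(x)$ be the corresponding variance when $\la$ is known.
To compare different values of $x$, we use the local scale $s(x)=\sigma/h_y(Q(x),\la)$.
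For the logarithm, this amounts to measuring relative error in units of $\sigma$.
The cost of estimating the transformation is defined by
\begin{equation}\label{cost}
C_\tau=E\Bigl[\frac{V(x)-V_0(x)}{s(x)^2}\Bigr].
\end{equation}

\begin{lem}\label{lem:3}
Let $\Sc$ be the orthogonal complement of $\Lc$ in $\Lc+\Ac$, with orthonormal basis $f_1,\ldots,f_q$.
Under Assumption \ref{as:1},
$$
\frac{V_0(x)}{s(x)^2}=x'(E[xx'])^{-1}x+\frac{z^2}2,\qquad
\frac{V(x)-V_0(x)}{s(x)^2}=\sum_{j=1}^qf_j(x,z)^2 .
$$
\end{lem}

For the median we write $C=C_{1/2}$.
The average standardized variance is then $p$ when $\la$ is known and $p+C$ when it is estimated.
Thus $C$ measures the cost in numbers of regression coefficients, and the average inflation factor is $1+C/p$.

\section{Evaluation of the Cost}\label{sec:cost}

We now evaluate (\ref{cost}), first for a fixed number of transformation parameters and then uniformly in that number.

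\subsection{Sharp bound for a given number of parameters}

Besides quantiles, we consider $P(x)=\Pr(y\leq y_0\mid x)$ for a fixed $y_0\in\Yc$, such as a poverty line.
Let $W(x)$ and $W_0(x)$ be the asymptotic variances of its plug-in estimator with $\la$ estimated and known, respectively.

\begin{thm}\label{thm:1}
Under Assumption \ref{as:1}, for every design and all parameter values,
$$
0\leq C_\tau<q\,\kappa(z),\qquad\text{and in particular}\quad C<\frac{\pi q}2 .
$$
Moreover,
$$
E\Bigl[\frac{V(x)}{V_0(x)}\Bigr]<1+q\,\kappa(z),\qquad
E\Bigl[\frac{W(x)-W_0(x)}{P(x)\{1-P(x)\}}\Bigr]<q .
$$
\end{thm}

The bound does not involve the conditioning of $I$, whose near singularity causes the large variances found by Bickel and Doksum (1981).
The next theorem shows that the constant is the best possible.

\begin{thm}\label{thm:2}
Let $p\geq2$, $q\geq1$ and $\tau\in(0,1)$.
The supremum of $C_\tau$ over all models satisfying Assumption \ref{as:1} is $q\,\kappa(z)$, even if the design is required to have finite support.
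In contrast, the ratio $V(x)/V_0(x)$ at a single design point is unbounded over these models.
\end{thm}

Hence a single transformation parameter can cost more than one coefficient, and the averaging over the design cannot be dropped.

\subsection{Bound free of the number of parameters}

Theorem \ref{thm:1} says little about spline families with large $q$.
For such families, the cost is limited by the spread of the linear predictor in units of $\sigma$.

\begin{thm}\label{thm:3}
Suppose that Assumption \ref{as:1} holds and that $\mu$ lies almost surely in a union of $K$ closed intervals of length one.
Then, for all $p$ and $q$,
$$
C\leq7K+2 .
$$
For every $p\geq2$, the supremum of $C$ over such models is at least $(K-1)\pi/2$.
\end{thm}

For example, if $x'\beta$ ranges over an interval of length $L\sigma$, then no family of transformations costs more than $7L+9$ coefficients.

\subsection{Exact worst-case cost for normal covariates}

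Let $r=\Var(\mu)/\{1+\Var(\mu)\}\in[0,1)$ be the population coefficient of determination on the transformed scale, and define
\begin{equation}\label{Cstar}
C^\ast(r)=\frac1{1-r}\int_0^1\frac{t^{r/(1-r)}}{\sqrt{(1-t)(1+t-2rt)}}\,dt-\frac2{2-r}.
\end{equation}

\begin{thm}\label{thm:4}
Suppose that the nonconstant components of $x$ are jointly normal, and fix $\beta$ and $\sigma$.
\begin{itemize}
\item[{\rm(i)}] The supremum of $C$ over all $q$ and all families satisfying Assumption \ref{as:1} is $C^\ast(r)$.
\item[{\rm(ii)}] Every such family satisfies $C<q$.
\item[{\rm(iii)}] As $r\to1$, $(1-r)C^\ast(r)\to\int_0^\infty e^{-u}\{u(u+2)\}^{-1/2}du\approx1.144$.
\end{itemize}
\end{thm}

Part (ii) justifies the rule of one coefficient per parameter without any small-variance approximation.
As a supremum over parametric submodels, $C^\ast(r)$ is the information bound on the cost of a completely unknown smooth increasing transformation.
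We do not study nonparametric estimators attaining it.

\subsection{Other error distributions}\label{sec:other}

The upper bound does not depend on normality.
Consider a model for $y$ given $x$ with distribution function $F(t\mid x;\theta)$, where $\theta=(\eta',\la')'$ and $\la\in\Rb^q$.
Let $U$ be its score, and let $Q$, $V$ and $V_0$ have the same meaning as before.

\begin{as}\label{as:2}{\rm
The model is regular in the following sense.
\begin{itemize}
\item[(A.5)] $E[U\mid x]=0$, and $I=E[UU']$ is finite and nonsingular.
\item[(A.6)] Near $t=Q(x)$ and the true $\theta$, $F$ is continuously differentiable in $(t,\theta)$. At that point, $F_\theta=E[1\{y\leq Q(x)\}U\mid x]$ and $\omega(x)=F_t>0$.
\item[(A.7)] The estimators of $\theta$, and of $\eta$ for known $\la$, are asymptotically normal with covariance matrices $I^{-1}$ and $I_{\eta\eta}^{-1}$, respectively.
\end{itemize}}
\end{as}

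\begin{prp}\label{prp:2}
Under Assumption \ref{as:2}, $E[\omega(x)^2\{V(x)-V_0(x)\}]\leq q\,\tau(1-\tau)$.
\end{prp}

Subject to these conditions, the proposition covers non-normal and heteroscedastic errors.
It also covers the Box-Cox family with $\la\neq0$ fitted by its exact truncated normal likelihood, known as the power-normal model (see Maruo {\it et al.}, 2026).

\section{Numerical Illustrations}\label{sec:num}

In this section, we evaluate the cost in examples.
All the values are computed from exact formulas.

\subsection{The Box-Cox family at the logarithm}

Under Proposition \ref{prp:1}(i), $\Ac$ is spanned by $(\mu+\ep)^2$.
Let $\varrho$ be the residual from the population regression of $\mu^2$ on $x$.
The space $\Sc$ is then spanned by $\varrho+2(\mu-E\mu)\ep+\ep^2-1$, and Lemma \ref{lem:3} gives
\begin{equation}\label{log}
C=\frac{E[\varrho^2]+1}{E[\varrho^2]+8\Var(\mu)+6}.
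\end{equation}
This equals $1/6$ in the one-sample problem, and tends to $1$ as $\sigma\to0$ unless $\varrho=0$.
Both values agree with Carroll and Ruppert (1981).

\subsection{Comparison with richer families}

For normal covariates, (\ref{log}) becomes $(3r^2-2r+1)/(6-4r)$.
Table \ref{tab} compares it with (\ref{Cstar}), where the integral is elementary for the values of $r$ shown.
For instance, $C^\ast(0)=\pi/2-1$ and $C^\ast(1/2)=4/3$.

\begin{table}[!htb]
\caption{Cost for the conditional median with normal covariates.}\label{tab}
\begin{center}
\begin{tabular}{lccccc}
\toprule
$r$ & $0$ & $1/2$ & $2/3$ & $3/4$ & $4/5$\\
\midrule
Box-Cox family at $\la=0$ & 0.167 & 0.188 & 0.300 & 0.396 & 0.471\\
Supremum over all families & 0.571 & 1.333 & 2.294 & 3.330 & 4.402\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

The table shows that flexibility is inexpensive when the signal is moderate.
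With $p=10$ and $r=1/2$, no family raises the average asymptotic variance by more than $13.4\%$, however many parameters it has.
Rich families become costly only as $r$ approaches one.

\bigskip
\centerline{\bf\large Appendix}

\medskip\noindent
{\bf A.1 \ Proof of Proposition \ref{prp:1}}\ \ \
Put $l=\log y$. In (i) and (ii), we have $h=\int_0^le^{\la t}dt$ and $h=\int_0^l\cosh(\la t)dt$, respectively, which gives (A.1) and (A.2).
For bounded $\la$, the function $h$ and its first two $\la$-derivatives are bounded by $ce^{c|l|}$ for some $c$.
Also, $\log h_y$ equals $(\la-1)l$ or $\log\cosh(\la l)-l$, whose first two $\la$-derivatives are bounded by $|l|$ and $l^2$.
At the true parameter, $|l|\leq|h|=\sigma|\mu+\ep|$, so (A.3) follows.
Since $h\to\infty$ and $h_\la/h\to\infty$ as $l\to\infty$, we get (A.4).

In (iii), the $a_j$ and their derivatives are bounded.
Hence $1/2\leq yh_y\leq3/2$ for small $|\la|$, and (A.1)--(A.3) follow from $E|x|^2<\infty$.
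A nonzero function with compact support is not affine, which gives (A.4).
\hfill$\Box$

\medskip\noindent
{\bf A.2 \ Proof of Lemma \ref{lem:1}}\ \ \
Let $H_k$ be the Hermite polynomials, defined by $e^{tu-t^2/2}=\sum_kH_k(u)t^k/k!$.
They are orthogonal, with $E[H_k(\ep)^2]=k!$, $\dot H_k=kH_{k-1}$ and $uH_k-\dot H_k=H_{k+1}$.
Put $c_k=E[b(\ep)H_k(\ep)]$.
Integration by parts gives $E[\dot bH_k]=c_{k+1}$. Therefore
\begin{equation}\label{herm}
b=\sum_{k\geq0}\frac{c_k}{k!}H_k\quad\text{in }\Wc,\qquad |b|_\Wc^2=\sum_{k\geq0}\frac{(k+1)c_k^2}{k!}.
\end{equation}
Passing to the limit in the partial sums, we get $\dot b-\ep b=-\sum_kc_kH_{k+1}/k!$ in mean square, which proves (i).

The function $b\phi$ is integrable and has the integrable derivative $\{\dot b(t)-tb(t)\}\phi(t)$, so it vanishes at $-\infty$.
Together with (i), this yields
$$
b(z)\phi(z)=E\bigl[\{1(\ep\leq z)-\Phi(z)\}\{\dot b(\ep)-\ep b(\ep)\}\bigr].
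$$
The Cauchy-Schwarz inequality gives the bound in (ii).
Equality holds exactly when $\dot b(t)-tb(t)$ is a multiple of $1(t\leq z)-\Phi(z)$.
If $b\neq0$, the multiple is nonzero by (i), so $\dot b$ cannot be continuous.
Finally,
$$
b(t)=\frac{\Phi(\min(t,z))-\Phi(t)\Phi(z)}{\phi(t)}
$$
solves $\dot b-tb=1(t\leq z)-\Phi(z)$.
By Mills' inequality, $b$ and $tb$ are bounded, and hence so is $\dot b$. Thus $b\in\Wc$.
\hfill$\Box$

\medskip\noindent
{\bf A.3 \ Proof of Lemma \ref{lem:2}}\ \ \
Express $y$ through $(x,\ep)$ by the true model, and regard $u=\{h(y,\la)-x'\beta\}/\sigma$ as a function of $(x,\ep)$ and a free $\theta$.
Up to a term free of $\theta$, we have $\ell=-u^2/2+\log\dot u$.
At the true parameter, $u=\ep$, $\dot u=1$ and $u_\theta=g$.
With $G=u_{\theta\theta'}$, it follows that
$$
\ell_\theta=\dot g-\ep g,\qquad \ell_{\theta\theta'}=-gg'-\dot g\dot g'+(\dot G-\ep G).
$$
By Lemma \ref{lem:1}(i), applied conditionally on $x$, the score has mean zero and covariance matrix $I$.
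By (A.3), $G$ is square integrable and $\dot G=(\log\dot u)_{\theta\theta'}+\dot g\dot g'$ is integrable.
Stein's identity gives $E[\dot G-\ep G]=0$, so that $E[\ell_{\theta\theta'}]=-I$.

By (A.2), (A.3) and $E|x|^2<\infty$, the Hessian of $\ell$ is continuous in $\theta$ and dominated by an integrable function near the true value.
Its sample average therefore converges uniformly there to a continuous limit.
Hence, with probability tending to one, the average log-likelihood is strongly concave on a fixed small ball, with a fixed modulus.
Its gradient at the center is $O_p(n^{-1/2})$.
It thus has a unique stationary point in the ball, at distance $O_p(n^{-1/2})$ from the center, and every consistent root equals this point with probability tending to one.
A Taylor expansion of the likelihood equation and the central limit theorem give the limiting distribution.
The argument for known $\la$ is identical.
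\hfill$\Box$

\medskip\noindent
{\bf A.4 \ Proof of Lemma \ref{lem:3}}\ \ \
Implicit differentiation of $h(Q,\la)=x'\beta+\sigma z$ gives $\partial Q/\partial\theta=-s(x)g(x,z)$.
By the delta method,
$$
V(x)/s(x)^2=g(x,z)'I^{-1}g(x,z).
$$
Since $I$ is the Gram matrix of $g$, the right side does not change when $g$ is replaced by another basis of $\Lc+\Ac$.
For an orthonormal basis, it is the sum of the squared basis functions at $(x,z)$.
The same holds for $V_0$ with $\Lc$ in place of $\Lc+\Ac$.
The first formula follows because $\ep$ is orthogonal to $x$ and $\|\ep\|^2=2$.
The second follows by adjoining $f_1,\ldots,f_q$ to an orthonormal basis of $\Lc$.
\hfill$\Box$

\medskip\noindent
{\bf A.5 \ Proof of Theorem \ref{thm:1}}\ \ \
By Lemma \ref{lem:1}(ii),
\begin{equation}\label{eval}
E[f(x,z)^2]\leq\kappa(z)\|f\|^2,\qquad f\in\Hc .
\end{equation}
The inequality is strict for $f=f_j$, because $f_j(x,\cdot)$ is continuously differentiable and is nonzero with positive probability.
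Summing over $j$ and using Lemma \ref{lem:3}, we obtain $0\leq C_\tau<q\kappa(z)$.

The constant function $1$ is a unit vector in $\Lc$, so $V_0(x)\geq s(x)^2$.
Therefore $E[V/V_0]\leq1+C_\tau$.

Finally, put $z_x=\{h(y_0,\la)-x'\beta\}/\sigma$.
Then $P(x)=\Phi(z_x)$ has gradient $\phi(z_x)g(x,z_x)$, and the argument of A.4 gives
$$
\frac{W(x)-W_0(x)}{P(x)\{1-P(x)\}}=\sum_{j=1}^q\frac{f_j(x,z_x)^2}{\kappa(z_x)}\leq\sum_{j=1}^q|f_j(x,\cdot)|_\Wc^2 .
$$
The right side has expectation $q$, and the inequality is again strict with positive probability.
\hfill$\Box$

\medskip\noindent
{\bf A.6 \ Proof of Theorem \ref{thm:2}}\ \ \
Smooth functions with compact support are dense in $\Wc$.
By Lemma \ref{lem:1}(ii), we can choose such a function $b$ with $|b|_\Wc=1$ and with $b(z)^2>0$ as close to $\kappa(z)$ as we wish.
For large $M$, put $\delta=M^{-3}$ and use the family in Proposition \ref{prp:1}(iii) with $\sigma_0=1$ and
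$$
a_j(t)=\delta^{-1/2}b(t-jM),\qquad j=1,\ldots,q.
$$
Let $x=(1,\mu,w')'$ and $\beta=(0,1,0,\ldots,0)'$.
Here $w$ consists of $p-2$ independent symmetric signs, independent of $\mu$, and
$$
\Pr(\mu=-1)=\Pr(\mu=0)=\frac{1-q\delta}2,\qquad \Pr(\mu=jM)=\delta\quad(j=1,\ldots,q).
$$

Let $M\to\infty$.
Every support point of $\mu$ other than $jM$ is at distance at least $M$ from $jM$, and contributes $O(\delta^{-1}e^{-M^2/4})$ to $\|a_j\|^2$.
The point $jM$ contributes exactly $1$.
By the Cauchy-Schwarz inequality, the Gram matrix of $a_1,\ldots,a_q$ tends to the identity.
For the same reason, the inner products of $a_j$ with $1$, $\mu$ and $\ep$ are $O(\delta^{1/2}M)=o(1)$, while those with the components of $w$ vanish.
Since $\delta M^2\to0$, the Gram matrix of $(x',\ep)'$ has a nonsingular limit.
Hence the projection $n_j$ of $a_j$ onto $\Lc$ has coefficients and norm tending to zero.

The functions $\tilde f_j=a_j-n_j$ thus form a basis of $\Sc$ whose Gram matrix tends to the identity.
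By (\ref{eval}),
$$
\{E[\tilde f_j(x,z)^2]\}^{1/2}\geq\{E[a_j(\mu+z)^2]\}^{1/2}-\kappa(z)^{1/2}\|n_j\|\geq|b(z)|-o(1).
$$
Lemma \ref{lem:3} gives $\liminf C_\tau\geq q\,b(z)^2$.
With Theorem \ref{thm:1}, this proves the first assertion.

At a design point with $\mu=M$, we have $\tilde f_1(x,z)=M^{3/2}b(z)+o(M)$, whereas $V_0(x)/s(x)^2=O(M^2)$.
Hence $V(x)/V_0(x)\to\infty$.
\hfill$\Box$

\medskip\noindent
{\bf A.7 \ Proof of Theorem \ref{thm:3}}\ \ \
We first show that, for $b\in\Wc$ and $|d|\leq1$,
\begin{equation}\label{local}
\{E[b(d+\ep)]\}^2\leq\tfrac74|b|_\Wc^2,\qquad \{b(d)-E[b(d+\ep)]\}^2\leq\tfrac74|b|_\Wc^2 .
\end{equation}
Both linear functionals are continuous on $\Wc$, and $E[H_k(d+\ep)]=d^k$.
By (\ref{herm}), the squared norm of the first is
$$
\sum_k\frac{d^{2k}}{(k+1)!}=\int_0^1e^{td^2}dt\leq e-1<\frac74 .
$$
Lemma \ref{lem:1}(ii) and (\ref{herm}) show that $\sum_kH_k(d)^2/(k+1)!=\kappa(d)$.
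Hence the squared norm of the second is
\begin{align*}
\sum_k\frac{\{H_k(d)-d^k\}^2}{(k+1)!}
&=\kappa(d)+\int_0^1\bigl\{e^{td^2}-2e^{(t-t^2/2)d^2}\bigr\}dt\\
&\leq\kappa(d)+\int_0^1\bigl\{(e^{td^2/2}-1)^2-1\bigr\}dt .
\end{align*}
A square contains its inscribed disc, so $\{2\Phi(d)-1\}^2\geq1-e^{-d^2/2}$, which is equivalent to $\kappa(d)\leq(\pi/2)e^{d^2/2}$.
The last display is therefore at most $(\pi/2)\sqrt e+(e-1)-4(\sqrt e-1)<1.72$.
This proves (\ref{local}).

Write $\bar f(x)=E[f(x,\ep)\mid x]$ and $\bar a(t)=E[a(t+\ep)]$, and let $\Pi$ denote population regression on $x$.
The map
$$
a\mapsto f=a(\mu+\ep)-\Pi\bar a(\mu)-\gamma(a)\ep,\qquad\gamma(a)=\tfrac12\langle a,\ep\rangle,
$$
is a linear bijection from $\Ac$ onto $\Sc$.
By Lemma \ref{lem:3}, $C\leq2(T_1+T_2)$, where
$$
T_1=\sum_{j=1}^qE\bigl[\{f_j(x,0)-\bar f_j(x)\}^2\bigr],\qquad T_2=\sum_{j=1}^qE[\bar f_j(x)^2].
$$
Up to a null set, split the range of $\mu$ into at most $K$ disjoint cells $J$, each of diameter at most one and of positive probability.

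\medskip\noindent
{\bf Evaluation of $T_1$.}\ \
We have $f(x,0)-\bar f(x)=a(\mu)-\bar a(\mu)$.
Fix $t\in J$.
For any $x$ with $\mu\in J$, apply the second inequality of (\ref{local}) to $b=f(x,\cdot)$ and $d=t-\mu$.
The functional in that inequality vanishes on affine functions, so
$$
\{a(t)-\bar a(t)\}^2\leq\tfrac74|f(x,\cdot)|_\Wc^2 .
$$
Integrating over the event $\{\mu\in J\}$, we get
$$
\{a(t)-\bar a(t)\}^2\leq\frac{7\|f\|^2}{4\Pr(\mu\in J)} .
$$
The sum of the squared values of a linear functional over an orthonormal basis is its squared norm.
Hence $\sum_j\{f_j(x,0)-\bar f_j(x)\}^2\leq7/\{4\Pr(\mu\in J)\}$ on $\{\mu\in J\}$, and $T_1\leq7K/4$.

\medskip\noindent
{\bf Evaluation of $T_2$.}\ \
Put $f^+=a(\mu+\ep)-\gamma(a)\ep$.
Let $A$, $A^+$ and $B$ be the matrices of the quadratic forms $E[\bar f^2]$, $E[\bar a(\mu)^2]$ and $\|f-\bar f\|^2$ on $\Ac$.
Since $\bar f=\bar a(\mu)-\Pi\bar a(\mu)$, we have $A\leq A^+$.
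The forms $\|f\|^2$ and $\|f^+\|^2$ have matrices $A+B$ and $A^++B$. Thus
$$
T_2=q-\tr\{B(A+B)^{-1}\}\leq q-\tr\{B(A^++B)^{-1}\}=\tr\{A^+(A^++B)^{-1}\}.
$$
The last trace is the sum of $E[\bar a(\mu)^2]$ over any basis of $\Ac$ for which the functions $f^+$ are orthonormal.
Choose this basis so that $\gamma(a)=0$ for all its elements except possibly the last.
The last element contributes at most $1$.
On the span of the others, $f^+=a$, and the first inequality of (\ref{local}) gives $\bar a(t)^2\leq7\|a\|^2/\{4\Pr(\mu\in J)\}$ for $t\in J$, exactly as above.
These elements together contribute at most $7K/4$.

\medskip
We conclude that $C\leq2(7K/4+7K/4+1)=7K+2$.
The lower bound is trivial for $K=1$.
For $K\geq2$, it follows from A.6 with $q=K-1$, since the values of $\mu$ used there are covered by $q+1$ unit intervals.
\hfill$\Box$

\medskip\noindent
{\bf A.8 \ Proof of Theorem \ref{thm:4}}\ \ \
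The variable $\mu+\ep$ is normal with variance $1/(1-r)$. Define
$$
\psi_k(t)=H_k\bigl(\sqrt{1-r}\,(t-E\mu)\bigr)/\sqrt{k!}.
$$
The $\psi_k$ are orthogonal in $\Hc$, with $\|\psi_k\|^2=1+k(1-r)$.
As in (\ref{herm}), their closed span contains $\Ac$.
We have $\psi_0,\psi_1\in\Lc$.
For $k\geq2$, joint normality shows that $\psi_k(\mu+\ep)$ has mean zero and is uncorrelated with $x$ and $\ep$, and that $E[\dot\psi_k(\mu+\ep)]=0$.
Thus $\psi_k$ is orthogonal to $\Lc$, and $\Sc$ lies in the closed span $\Sc^\ast$ of $\{\psi_k:k\geq2\}$.

By (\ref{eval}), the map $f\mapsto f(\cdot,0)$ is bounded from $\Hc$ to the square integrable functions of $x$.
Lemma \ref{lem:3} says that $C$ is its squared Hilbert-Schmidt norm on $\Sc$. Therefore
\begin{equation}\label{series}
C\leq\sum_{k\geq2}\frac{E[\psi_k(\mu)^2]}{1+k(1-r)} .
\end{equation}
Conversely, approximate $\psi_2,\ldots,\psi_{q+1}$ in $\Hc$ by smooth functions $a_1,\ldots,a_q$ with compact support, and use Proposition \ref{prp:1}(iii).
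The cost converges to the sum of the first $q$ terms in (\ref{series}).
Hence the series is the supremum.

Mehler's formula gives, for $0\leq t<1$,
$$
\sum_{k\geq0}\frac{H_k(\xi)^2}{k!}t^k=\frac1{\sqrt{1-t^2}}\exp\Bigl(\frac{t\xi^2}{1+t}\Bigr).
$$
Taking $\xi=\sqrt{1-r}\,(\mu-E\mu)\sim N(0,r)$, we obtain
$$
\sum_{k\geq0}E[\psi_k(\mu)^2]\,t^k=\{(1-t)(1+t-2rt)\}^{-1/2}.
$$
Since $\{1+k(1-r)\}^{-1}=(1-r)^{-1}\int_0^1t^{k+r/(1-r)}dt$, the series in (\ref{series}) extended to $k\geq0$ equals the first term of (\ref{Cstar}).
The terms $k=0,1$ add up to $1+r/(2-r)=2/(2-r)$. This proves (i).

For (ii), suppose first that $r\leq1/7$.
From $1+t-2rt\geq(1-r)(1+t)$, we get
$$
C\leq C^\ast(r)\leq\frac\pi2(1-r)^{-3/2}-1\leq\frac\pi2\Bigl(\frac76\Bigr)^{3/2}-1<0.98<q .
$$
Next let $1/7<r<1$.
The density of $\mu$ is at most $r^{-1/2}$ times that of $\mu+\ep$.
Each $f\in\Sc^\ast$ is a function of $\mu+\ep$ and satisfies $\|f\|^2\geq(3-2r)E[f(x,\ep)^2]$. Thus
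$$
E[f(x,0)^2]\leq\frac{\|f\|^2}{\sqrt r\,(3-2r)} .
$$
Here $\sqrt r(3-2r)-1=(1-\sqrt r)(2r+2\sqrt r-1)>0$.
Summing over $f_1,\ldots,f_q$ proves (ii).

For (iii), the substitution $t=1-(1-r)u$ gives
$$
(1-r)\Bigl\{C^\ast(r)+\frac2{2-r}\Bigr\}=\int_0^{1/(1-r)}\frac{\{1-(1-r)u\}^{r/(1-r)}}{\sqrt{u\{2+(2r-1)u\}}}\,du .
$$
For $r\geq1/2$, the integrand is at most $e^{-u/2}(2u)^{-1/2}$, and dominated convergence applies.
\hfill$\Box$

\medskip\noindent
{\bf A.9 \ Proof of Proposition \ref{prp:2}}\ \ \
Orthonormalize the components of $U$, starting with those for $\eta$, and call the last $q$ resulting variables $\widetilde U_1,\ldots,\widetilde U_q$.
Implicit differentiation gives $\partial Q/\partial\theta=-F_\theta/\omega(x)$.
As in A.4, and using $E[\widetilde U_j\mid x]=0$, we find
\begin{align*}
\omega(x)^2\{V(x)-V_0(x)\}
&=\sum_{j=1}^q\Bigl(E\bigl[\{1(y\leq Q(x))-\tau\}\widetilde U_j\bigm|x\bigr]\Bigr)^2\\
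&\leq\tau(1-\tau)\sum_{j=1}^qE[\widetilde U_j^2\mid x].
\end{align*}
Taking expectations completes the proof.
\hfill$\Box$

\end{document}
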